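\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cclaim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{convention}[theorem]{Convention}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cc}{{}^\frown}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\begin{abstract}
We study the descriptive complexity of the Hopfian and co-Hopfian properties among the countably infinite members of a quasivariety $\K$ of groups. There are two main theorems: (1) the Hopfian groups are complete co-analytic in $\K$ unless $\K$ is abelian of finite exponent, in which case there are none; (2) the co-Hopfian groups are complete co-analytic in $\K$ as soon as $\K$ contains a non-abelian solvable group, a non-abelian free group, an infinite finitely generated co-Hopfian simple group, or groups of infinitely many prime orders. The second theorem gives the exact dividing line for all quasivarieties generated by linear or solvable groups. In particular, both properties are complete co-analytic in the variety generated by any non-abelian finite group, in every variety of infinite exponent, and among torsion-free $2$-nilpotent groups. This extends theorems of Paolini and Shelah, who treated Hopfian torsion-free abelian groups and co-Hopfian $2$-nilpotent groups. Whether (2) holds for every non-abelian quasivariety remains open.
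\end{abstract}

\title[Hopfian and co-Hopfian Groups in Quasivarieties]{Anti-Classification Results for Hopfian and co-Hopfian Groups in Varieties and Quasivarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A property of countably infinite groups can be viewed as a subset of the standard Borel space $\mathrm{Gp}_\omega$ of group structures on $\omega$. When this subset is complete co-analytic, recognizing the property is as hard as recognizing well-founded trees, and no Borel criterion for it can exist. Such a result becomes stronger when it is proved inside a smaller class of groups. In this paper we ask how small the class can be for the following two properties.

\begin{definition}
A group is \emph{Hopfian} if its surjective endomorphisms are automorphisms, and \emph{co-Hopfian} if its injective endomorphisms are automorphisms.
\end{definition}

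Thomas \cite{thomas} asked whether these properties are complete co-analytic in $\mathrm{Gp}_\omega$. Paolini and Shelah \cite[Theorems 1.5 and 1.6]{PS} answered both questions: the Hopfian groups are complete co-analytic among torsion-free abelian groups, and the co-Hopfian groups among $2$-nilpotent groups. Pinsky \cite{pinsky} independently answered the first question, by means of generalized wreath products of copies of $A_5$. The two classes used in \cite{PS} are \emph{quasivarieties}, that is, they are axiomatized by sentences of the form $\forall \bar x\,(w_1=\dots=w_n=1\rightarrow w=1)$. So is every variety of groups. This suggests the general form of the problem.

\begin{question}\label{general}
In which quasivarieties of groups are the Hopfian groups, respectively the co-Hopfian groups, complete co-analytic?
\end{question}

Some restriction is needed. A countably infinite abelian group of finite exponent has neither property, and the co-Hopfian torsion-free abelian groups are just the groups $\Q^n$. The earlier constructions leave much room between these trivial cases and the known complete ones. None of them works in finite exponent. Moreover, the co-Hopfian groups of \cite{PS} are mixed, and the proof uses central torsion at every prime, so it does not apply to torsion-free groups or to $p$-groups.

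\medskip

After fixing a notation, we state our answers to Question~\ref{general}.

\begin{notation}
For a quasivariety $\K$ of groups, $\K_\omega$ is the Borel space of members of $\K$ with domain $\omega$. We call $\K$ \emph{abelian} if all its members are abelian, and \emph{of finite exponent} if it satisfies a law $x^n=1$ with $n\geq 1$.
\end{notation}

\begin{theorem}\label{mainH}
For every quasivariety $\K$ of groups, exactly one of the following holds:
\begin{enumerate}[(1)]
\item $\K$ is abelian of finite exponent, and no group in $\K_\omega$ is Hopfian or co-Hopfian;
\item the Hopfian groups are complete co-analytic in $\K_\omega$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mainC}
The co-Hopfian groups are complete co-analytic in $\K_\omega$ whenever the quasivariety $\K$ contains one of the following:
\begin{enumerate}[(a)]
\item a non-abelian solvable group;
\item a non-abelian free group;
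\item an infinite, finitely generated, co-Hopfian simple group;
\item $\Z/p$ for infinitely many primes $p$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corlinear}
Let $\K$ be a quasivariety generated by groups each of which is linear (for instance finite) or solvable. If $\K$ is abelian and contains $\Z/p$ for only finitely many primes $p$, then the co-Hopfian groups form a Borel subset of $\K_\omega$. In all other cases they are complete co-analytic.
\end{corollary}

\begin{corollary}\label{corvar}
If a variety of groups has infinite exponent or contains a non-abelian finite group, then both its Hopfian and its co-Hopfian members are complete co-analytic.
\end{corollary}

Thus the $2$-nilpotent groups in \cite[Theorem 1.6]{PS} can be required to be torsion-free, or to have any given odd prime exponent. Both properties are also complete co-analytic in the variety generated by the symmetric group $S_3$. Clause (d), which is what handles varieties of infinite exponent, includes the class of all abelian groups, considered in \cite[Question 1.8]{PS}.

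Theorem~\ref{mainH} settles the Hopfian half of Question~\ref{general}. Theorem~\ref{mainC} falls short of settling the other half, because we could not decide the following.

\begin{question}
Are the co-Hopfian groups complete co-analytic in $\K_\omega$ for every non-abelian quasivariety $\K$?
\end{question}

A counterexample would satisfy a non-trivial law, all its finite and solvable members would be abelian, and each of its infinite finitely generated simple members would embed properly in itself. Non-abelian varieties whose finite members are abelian do exist \cite{olsh}, even in finite exponent \cite{kozh}. They are the reason why Theorem~\ref{mainH} requires Section~\ref{sec_powers}.

We close by recording the ideas that we borrow. The nilpotent groups of Section~\ref{sec_meta}, and the dimension count in Lemma~\ref{mekler}, adapt the construction of Mekler \cite{mekler}. Controlling endomorphisms by algebraically independent elements, as in Theorem~\ref{abC} and Lemma~\ref{lift}, is a classical device, used notably by Corner \cite{corner}. Lemma~\ref{test} is of a kind familiar from the study of lattices of quasivarieties (cf.\ \cite{budkin}). Theorem~\ref{abH} is equivalent to \cite[Theorem 1.5]{PS}. We include a short proof of it, based on the known link between Hopficity of completely decomposable groups and chain conditions on their types (cf.\ \cite{KK}).

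\section{Notations and preliminaries}

\subsection{General notations}

``Almost all'' means all but finitely many. For a group $G$ we write $G'$ for the derived subgroup and $Z(G)$ for the center. $\F_p$ is the field with $p$ elements and $\Z_p$ is the ring of $p$-adic integers. For a ring $R$, $R^{(U)}$ is the free module with basis $(\delta_u:u\in U)$. For a field $\F$ we identify the dual of $\F^{(U)}$ with $\F^U$, and $\beta^*$ is the transpose of a linear map $\beta$.

\subsection{Trees}

Throughout, $T$ ranges over the infinite subtrees of $\omega^{<\omega}$, and $s\subseteq t$ means that $s$ is an initial segment of $t$. The well-founded $T$ form a complete co-analytic set \cite{kechris}.

\begin{observation}\label{konig}
Let $T$ be well-founded.
\begin{enumerate}[(1)]
\item If $Y\subseteq T$ is infinite, then for some $t\in T$ the set $Y$ contains extensions of $t\cc n$ for infinitely many $n$.
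\item Let $F\subseteq T$ be finite. Let $\to$ be a relation on $T$ such that each $\{t:s\to t\}$ is finite, and $s\to t$ implies $s\subseteq t$ or $t\in F$. Then every finite subset of $T$ lies in a finite $\to$-closed set.
\end{enumerate}
\end{observation}

\begin{proof}
Both follow from K\"onig's lemma. If (1) fails, the downward closure of $Y$ is infinite and finitely branching. If (2) fails, there is an infinite $\to$-path without repetitions, and it is eventually strictly increasing.
\end{proof}

\begin{convention}\label{borel}
The Hopfian and the co-Hopfian groups are co-analytic, since failure is witnessed by a function $\omega\to\omega$. To prove completeness we construct countably infinite groups $G=G_T\in\K$ which have the property exactly when $T$ is well-founded. Auxiliary choices are made once, independently of $T$. In each construction the elements of $G_T$ are named by terms from a fixed countable set. Whether a term names an element, and whether the terms in a given equation $xy=z$ satisfy it, are Borel conditions on $T$. Listing the elements by their least names therefore makes $T\mapsto G_T$ a Borel map into $\K_\omega$.
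\end{convention}

\subsection{Groups}

From now on $\K$ is a quasivariety of groups.

\begin{fact}[see \cite{malcev}]\label{qv}
$\K$ is closed under subgroups, Cartesian products and directed unions. Every set of generators and relations presents a group in $\K$, with the usual universal property relative to $\K$, and each relation of that group follows in $\K$ from finitely many of the given ones.
\end{fact}

Hence, if $\Z\in\K$, then $\K$ contains all torsion-free abelian groups. If $\Z\notin\K$, then $\K$ has finite exponent, and $\Z/n\in\K$ for the least exponent $n$.

\begin{fact}[\cite{MM}]\label{mm}
Every non-abelian finite group has a non-abelian solvable subgroup.
\end{fact}

\begin{fact}[{\cite[Theorem 1.7]{PS}}]\label{psfact}
A countable reduced co-Hopfian abelian group has finite primary components and embeds in their Cartesian product.
\end{fact}

\section{The (co-)Hopfian problem for abelian groups}

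\begin{cclaim}\label{tame}
Let $\K$ be abelian.
\begin{enumerate}[(1)]
\item If $\K$ has finite exponent, no group in $\K_\omega$ is Hopfian or co-Hopfian.
\item If $\Z/p\in\K$ for only finitely many $p$, the co-Hopfian groups are Borel in $\K_\omega$.
\end{enumerate}
\end{cclaim}

\begin{proof}
In (1), each group is a direct sum of cyclic groups, one of which occurs infinitely often. In (2), write a co-Hopfian group as the sum of a divisible and a reduced group. Both are co-Hopfian. The first is thus a finite sum of copies of $\Q$ and Pr\"ufer groups, and the second is finite by \ref{psfact}. This leaves countably many isomorphism classes, and each of them is Borel.
\end{proof}

\begin{theorem}\label{abH}
If $\Z\in\K$, the Hopfian groups are complete co-analytic in $\K_\omega$.
\end{theorem}

\begin{proof}
Fix distinct primes $(p_s:s\in\omega^{<\omega})$. Let $R_t$ be the group of rationals whose denominator is prime to $p_s$ for all $s\subseteq t$, and let $G=\bigoplus_{t\in T}R_t$. If $s\subseteq t$, then $R_t\subseteq R_s$. Otherwise $R_t$ is $p_s$-divisible, so $\mathrm{Hom}(R_t,R_s)=0$.

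Let $(t_n:n<\omega)$ be a branch. Take pairwise disjoint infinite sets $I_k\subseteq\{n:n>k\}$ and enumerations $R_{t_k}=\{r_n:n\in I_k\}$. For $n\in I_k$, map $R_{t_n}$ into $R_{t_k}$ by multiplication by $r_n$. Kill the remaining summands on the branch, which include $R_{t_0}$, and fix those off the branch. This is a non-injective epimorphism.

Let $T$ be well-founded and $\varphi\in\End(G)$ be onto. The projections of $G$ onto $G_t=\bigoplus_{u\supseteq t}R_u$ and $G_t^-=\bigoplus_{u\supsetneq t}R_u$ have fully invariant kernels, so $\varphi$ induces epimorphisms $\varphi_t$ and $\varphi_t^-$ of these groups. Assume inductively that $\varphi_u$ is injective for all immediate successors $u$ of $t$. Then $\varphi_t^-$ is injective. Hence $\varphi_t$ maps the kernel $R_t$ of $G_t\to G_t^-$ onto itself, and it does so injectively as $R_t$ has rank one. So $\varphi_t$ is injective. Finally, $\varphi=\varphi_\emptyset$.
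\end{proof}

\begin{theorem}\label{abC}
If $\Z/p\in\K$ for infinitely many primes $p$, the co-Hopfian groups are complete co-analytic in $\K_\omega$.
\end{theorem}

\begin{proof}
Partition these primes into infinite sets $\Pi_n$, $n<\omega$. Let $B_n=\prod_{p\in\Pi_n}\F_p$, and let $\Lambda_n$ be the $\Q$-algebra $B_n/\bigoplus_{p\in\Pi_n}\F_p$.
\begin{enumerate}[$(*_1)$]
\item $\Lambda_n$ contains infinitely many algebraically independent units.
\end{enumerate}
[Why? List the non-zero polynomials in $\Z[x_0,x_1,\dots]$, each infinitely often. Assign to the entries distinct primes $p\in\Pi_n$, so large that the polynomial is non-zero at some point with coordinates in $\F_p^\times$. Use this point for the $p$-th coordinates of the units, and let all other coordinates be $1$.]

Name such units $\xi_n$, $\eta_n$ and $z_t$ $(t\in\omega^n)$. Let $R_n=\Q[z_t:t\in T\cap\omega^n]\subseteq\Lambda_n$, and let $\rho:R_{n+1}\to R_n$ be the algebra homomorphism with $z_t\mapsto z_{t\restriction n}$. Put
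\[
W=\big\{(\xi_n\rho(f_{n+1})+\eta_nf_n)_{n<\omega} : f_n\in R_n,\ f_n=0\text{ for almost all }n\big\}.
\]
This is a countable $\Q$-subspace of $\bigoplus_n\Lambda_n$. Let $G\in\K$ be its preimage in $\bigoplus_nB_n$.

For $p\in\bigcup_n\Pi_n$ we have $pG=\{g\in G:g_p=0\}$ and $G=\F_p\oplus pG$. So the endomorphisms of $G$ are the multiplications by those $r\in\prod_nB_n$ whose image $(\bar r_n)\in\prod_n\Lambda_n$ multiplies $W$ into itself. Such an endomorphism is injective iff no coordinate of $r$ is zero.
\begin{enumerate}[$(*_2)$]
\item $(\bar r_n)W\subseteq W$ iff $\bar r_n\in R_n$ and $\rho(\bar r_{n+1})=\bar r_n$ for all $n$.
\end{enumerate}
[Why? Sufficiency is clear. Conversely, the $n$-th projection of $W$ contains $\xi_n$ and $\eta_n$, so $\bar r_n\xi_n=\xi_nf+\eta_ng$ and $\bar r_n\eta_n=\xi_nf'+\eta_ng'$ with $f,g,f',g'\in R_n$. Then $\xi_n\eta_nf+\eta_n^2g=\xi_n^2f'+\xi_n\eta_ng'$, whence $g=0$ and $\bar r_n=f\in R_n$. Now multiply $(\dots,0,\xi_n,\eta_{n+1},0,\dots)\in W$ by $(\bar r_m)$. If the result is given by the sequence $(f_m)$, comparing coefficients yields $\bar r_n=\rho(f_{n+1})$ and $\bar r_{n+1}=f_{n+1}$.]

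For a sequence as in $(*_2)$, if $z_t$ occurs in $\bar r_n$, then some $z_{t\cc i}$ occurs in $\bar r_{n+1}$. So if $T$ is well-founded, all $\bar r_n$ equal one rational $q$. If moreover $r$ is injective, then $q\neq0$, and $r^{-1}$ is an endomorphism by $(*_2)$. Thus $G$ is co-Hopfian. If $T$ has a branch $(t_n)$, choose $r$ without zero coordinates such that $\bar r_n=z_{t_n}$. It is an injective endomorphism, and it is not invertible because $z_{t_0}^{-1}\notin R_0$.
\end{proof}

\section{The (co-)Hopfian problem for metabelian groups}\label{sec_meta}

\begin{hypothesis}
In this section $\K$ contains a non-abelian solvable group.
\end{hypothesis}

\begin{lemma}\label{test}
There is a pair $(C,\F)$ of the form $(\Q,\Q)$, $(\Z,\F_p)$ or $(\Z/p^m,\F_p)$, with natural surjection $c\mapsto\bar c$, such that $\K$ contains one of the following groups:
\begin{enumerate}
\item[(N)] $N(C,\F)=C\times C\times\F$, with $(a,b,z)(a',b',z')=(a+a',b+b',z+z'+\bar a\bar b')$;
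\item[(A)] $L\rtimes C$, where $c$ acts as multiplication by $\varepsilon(\bar c)$, for a field $L$ generated by the image of an injective homomorphism $\varepsilon:(\F,+)\to L^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
$\K$ contains a non-abelian metabelian group. A maximal abelian subgroup containing its derived subgroup is normal and not central. So some member of $\K$ has an abelian subgroup $B$ and an element $a$ which normalizes $B$ without centralizing it. View $B$ as a $\Z[x^{\pm1}]$-module via $a$. The non-zero module $(x-1)B$ has an associated prime $\mathfrak p$. Thus some $c=(x-1)b$ generates a copy of the domain $D=\Z[x^{\pm1}]/\mathfrak p$. Let $\zeta$ be the image of $x$ in $D$.

\smallskip\noindent\underline{Case 1}. $\zeta=1$.
Then $H=\langle a,b\rangle$ has class $2$ and $H'=\langle c\rangle$. If $c$ has infinite order, $H$ is the integral Heisenberg group, and $N(\Q,\Q)$ is a directed union of copies of $H$. Otherwise replace $b$ by a power so that $[a,b]$ has prime order $p$. If $\Z\in\K$, let $C=\Z$. If not, replace $a,b$ by powers with exponents prime to $p$ so that their orders are powers of $p$, and let $C=\Z/p^m$, where $p^m$ is the larger order. Now $N(C,\F_p)$ is presented on two generators by saying that their commutator is central and has $p$-th power $1$, and, if $C$ is finite, that their $p^m$-th powers are $1$. So it maps onto $H$, injectively on the factor $\F_p$. Hence it embeds in $H\times C^2\in\K$.

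\smallskip\noindent\underline{Case 2}. $\zeta\neq1$.
Then $a$ fixes no non-zero element of $D$, so $D\rtimes\langle a\rangle\in\K$. If $\zeta$ has finite order, replace $a$ by a power so that $\zeta$ has prime order $p$ and $C=\langle a\rangle$ is infinite or a $p$-group, and replace $D$ by its subring $\Z[\zeta]$. If $\zeta$ has infinite order, let $k$ be the prime ring of $D$. No non-zero Laurent polynomial over $k$ vanishes at all $\zeta^n$. So in $(D\rtimes\langle a\rangle)^\omega$ the constant $1\in D$ and the sequence $(a^n)_n$ generate $k[\Z]\rtimes\Z$. The group $k[\Q]\rtimes\Q$ is a directed union of copies of this one, and we take $C=\Q$ and replace $D$ by the group ring $k[\Q]$. In both cases let $L$ be the field of fractions of $D$. Then $L\rtimes C$ is the directed union of the groups $d^{-1}D\rtimes C\cong D\rtimes C$.
\end{proof}

We fix the data given by \ref{test}, and refer to Case (N) and Case (A) accordingly.

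\begin{definition}
Fix pairwise non-isomorphic finite $2$-connected cubic graphs $\Theta_s$ $(s\in\omega^{<\omega})$ of girth at least $5$, each with a base vertex. (The generalized Petersen graphs $GP(n,2)$ with $n\geq5$ odd will do.)
\begin{enumerate}[(1)]
\item $\Gamma_t$ is obtained from the $\Theta_s$, $s\subseteq t$, by identifying their base vertices.
\item $\Gamma$ is the disjoint union of the $\Gamma_t$, $t\in T$. Its vertex set is $U=\bigsqcup_{t\in T}U_t$.
\item If $C\neq\Z$, let $O_t=C$. If $C=\Z$, fix algebraically independent $\xi_s\in\Z_p$ $(s\in\omega^{<\omega})$ and let $O_t=\Z_p\cap\Q(\xi_s:s\subseteq t)$. In all cases $O_t$ is a local ring with residue field $\F$, and its maximal ideal is $pO_t$ if $\F=\F_p$.
\item $A=\bigoplus_{t\in T}A_t$ with $A_t=O_t^{(U_t)}$, and $V=\F^{(U)}=\bigoplus_{t\in T}V_t$. For $F\subseteq T$, the notations $U_F$, $A_F$, $V_F$ have the obvious meaning.
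\item $a\mapsto\bar a$ is the reduction $A\to V$. Each $\alpha\in\End(A)$ induces a linear map $\bar\alpha$ of $V$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{mekler}
Let $s\in T$, $Y\subseteq T$ and $\sigma\in\{1,-1\}$. Let $(y_u:u\in U_s)$ be linearly independent in $\F^{U_Y}$, and suppose that
\begin{equation}\tag{$\star_\sigma$}
y_u(i)y_v(j)=\sigma\, y_u(j)y_v(i)
\end{equation}
whenever $u,v\in U_s$ are adjacent and $i,j\in U_Y$ are distinct and non-adjacent. Then there are $t\in Y$ with $s\subseteq t$ and an injection $\iota:U_s\to U_t$ such that each $y_u$ is a non-zero multiple of $\delta_{\iota(u)}$.
\end{lemma}

\begin{proof}
Suppose that $y_u$ is non-zero at two vertices $i\neq i'$, and consider the space of all $z$ which satisfy $(\star_\sigma)$ in place of $y_v$. The value $z(j)$ is determined by $z(i)$ and $z(i')$ unless $j$ is a common neighbor of $i$ and $i'$. If $i,i'$ are adjacent, there is no such neighbor. If not, there is at most one, and $z(i')$ is determined by $z(i)$. So the space has dimension at most $2$. This is impossible, as $u$ has at least three neighbors.

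Hence $y_u$ is a multiple of some $\delta_{\iota(u)}$. By independence $\iota$ is injective, and by $(\star_\sigma)$ it preserves adjacency. So it maps $\Gamma_s$ into one $\Gamma_t$, and the $2$-connected graph $\Theta_s$ into one block $\Theta_{s'}$, with $s'\subseteq t$. An injective homomorphism between connected cubic graphs is an isomorphism, so $s=s'$.
\end{proof}

\begin{lemma}\label{lift}
Let $T$ be well-founded, $\alpha\in\End(A)$, and let $\bar\alpha$ be injective. Suppose that there is a finite $F_0\subseteq T$ such that for almost all $s$ we have $\bar\alpha(V_s)\subseteq V_t+V_{F_0}$ for some $t\supseteq s$. Then:
\begin{enumerate}[(1)]
\item every finite subset of $T$ lies in a finite $F$ with $\bar\alpha(V_F)=V_F$;
\item $\alpha$ is an automorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarge $F_0$ so that $\bar\alpha(V_s)\subseteq V_{F_0}$ for the exceptional $s$. Then (1) follows from \ref{konig}(2), as $V_F$ is finite-dimensional. In particular $\bar\alpha$ is bijective. This proves (2) if $C=\Q$. If $C=\Z/p^m$, lift $\bar\alpha^{-1}$ to $\beta\in\End(A)$; then $\alpha\beta-1$ and $\beta\alpha-1$ are nilpotent, which again proves (2).

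Let $C=\Z$. Since $O_s=\Z+p^nO_s$ for all $n$, an additive map $O_s\to O_t$ is multiplication by its value at $1$. If it is non-zero, then $\xi_s$ lies in the field of fractions of $O_t$, so $s\subseteq t$. Thus the component $A_s\to A_t$ of $\alpha$ is a matrix over $O_t$, and for given $s$ it is non-zero only for finitely many $t$, all extending $s$. By \ref{konig}(2), $A$ is a directed union of $\alpha$-invariant subgroups $A_F$ with $F$ finite. On $A_F$ the map $\alpha$ is block triangular. Its diagonal blocks are invertible modulo $p$, because $\bar\alpha$ is injective on $V_F$. As the $O_t$ are local, these blocks are invertible, and so is $\alpha\restriction A_F$.
\end{proof}

\begin{definition}\label{groups}
\begin{enumerate}[(1)]
\item Let $J$ be a set of two-element subsets of $U$, each oriented as a pair $(i,j)$. Then $N_J$ is the set $A\times\F^{(J)}$ with the product
\[
(a,z)(b,z')=\big(a+b,\ z+z'+(\bar a(i)\bar b(j))_{(i,j)\in J}\big).
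\]
\item For $x\in\F^U$, $L_x$ is the additive group of $L$, on which $a\in A$ acts as multiplication by $\varepsilon(x(\bar a))$.
\end{enumerate}
\end{definition}

The substitution $z_{ij}\mapsto\bar a(i)\bar a(j)-z_{ij}$ reverses the orientation of $(i,j)$, so up to isomorphism $N_J$ does not depend on the orientations. The commutator of $(a,z)$ and $(b,z')$ has coordinates $\bar a(i)\bar b(j)-\bar a(j)\bar b(i)$. So $N_J'=\F^{(J)}$, and this subgroup is central.

\begin{cclaim}\label{member}
In Case (N), every $N_J$ is in $\K$. In Case (A), $M\rtimes A\in\K$ for every submodule $M$ of a product of modules $L_x$.
\end{cclaim}

\begin{proof}
$A$ is a directed union of free $C$-modules $B$ of finite rank, and these are in $\K$. For each $x\in\F^U$, the map $b\mapsto x(\bar b)$ on $B$ lifts to a homomorphism $B\to C$. By means of such lifts, the preimage of $B$ in the group in question embeds in the product of $B$ with a power of $N(C,\F)$, respectively of $L\rtimes C$.
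\end{proof}

\begin{theorem}\label{metaH}
The Hopfian groups are complete co-analytic in $\K_\omega$.
\end{theorem}

\begin{proof}
By \ref{abH} we may assume that $\K$ has finite exponent. Then $C=\Z/p^m$, and in Case (A) the field $L$ is finite. In Case (N), let $G=N_J$, where $J$ is the set of edges of $\Gamma$. In Case (A), let $X$ be the set of non-zero $x\in\F^U$ whose support is contained in an edge, and let $G=(\bigoplus_{x\in X}L_x)\rtimes A$.

In both cases $G/G'=A$, and $G=\bigoplus_{t\in T}G_t$, where $G_t$ is the finite group built in the same way from $\Gamma_t$. For $s\subseteq t$, deleting coordinates gives an epimorphism $G_t\to G_s$. So if $(t_n)$ is a branch, we get a non-injective epimorphism of $G$ by mapping $G_{t_{n+1}}$ onto $G_{t_n}$, killing $G_{t_0}$, and fixing the other summands.

Let $T$ be well-founded and $\varphi\in\End(G)$ be onto. Then $\varphi(G')=G'$, and $\varphi$ induces an epimorphism $\alpha$ of $A$. The vectors $y_u=\bar\alpha^*(\delta_u)\in\F^U$ are linearly independent.

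In Case (N), the generators at distinct non-adjacent vertices $i,j$ commute. So do their images, and this is $(\star_1)$. In Case (A), suppose that the component $L_{x'}\to L_x$ of $\varphi$ is non-zero. If $a$ acts trivially on $L_{x'}$, then $\alpha(a)$ fixes a non-zero element of $L_x$. So $\ker x'\subseteq\ker\bar\alpha^*(x)$, and $\bar\alpha^*(x)$ is a non-zero multiple of $x'$. Every $x\in X$ has such an $x'$, whence $\bar\alpha^*(X)\subseteq X$. For distinct non-adjacent $i,j$ and an edge $uv$, the quadratic form $x(i)x(j)$ therefore vanishes at $y_u$, $y_v$ and $y_u+y_v$. This gives $(\star_{-1})$.

By \ref{mekler}, $y_u$ is a multiple of $\delta_{\iota(u)}$, where $\iota:U\to U$ is injective and maps each $U_s$ into some $U_t$ with $t\supseteq s$. As $T$ is well-founded, all forward orbits of $\iota$ are finite. So every vertex is periodic, and $\iota(U_t)=U_t$ for all $t$. Hence $\bar\alpha$ restricts to an automorphism of each $V_t$, and $\alpha$ is bijective by \ref{lift}. Also $\varphi(G_t')\subseteq G_t'$: in Case (N) by the commutator formula, and in Case (A) by the description of the non-zero components above. Since $\varphi(G')=G'$ and each $G'_t$ is finite, $\varphi$ is bijective on $G'$. So $\varphi$ is injective.
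\end{proof}

\begin{theorem}\label{metaC}
The co-Hopfian groups are complete co-analytic in $\K_\omega$.
\end{theorem}

\begin{proof}
If $(t_n)$ is a branch of $T$, let $\iota:U\to U$ consist of the natural inclusions $\Gamma_{t_n}\to\Gamma_{t_{n+1}}$ and the identity on the other components. It is an isomorphism of $\Gamma$ onto a proper induced subgraph. As $O_{t_n}\subseteq O_{t_{n+1}}$, it induces an injective, non-surjective endomorphism of $A$, which we call the \emph{shift}.

\smallskip\noindent\underline{Case (N)}.
Let $G=N_J$, where $J$ is the set of non-adjacent pairs. If $T$ has a branch, the shift extends to a proper embedding of $G$ into itself, since the orientations are immaterial.

Let $T$ be well-founded, and let $\varphi\in\End(G)$ be injective and induce $\alpha$ on $A=G/G'$. As $\Gamma$ has infinitely many components, $(a,z)$ is central iff $\bar a=0$. Non-central elements have non-central images, so $\bar\alpha$ is injective. Generators at adjacent vertices commute, so the vectors $y_u=\bar\alpha(\delta_u)$ satisfy $(\star_1)$. By \ref{mekler} and \ref{lift}, $\alpha$ is onto, that is, $\varphi(G)G'=G$. As $G'$ is central, $G'=\varphi(G)'\subseteq\varphi(G)$. So $\varphi$ is onto.

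\smallskip\noindent\underline{Case (A)}.
This time let
\[
X=\{x\in\F^U : x(u)x(v)=0\text{ for every edge }uv\}.
\]
For $y\in V$ define $e_y\in L^X$ by $e_y(x)=\varepsilon(x(y))$. For $f\in L^X$, let $f^\dagger$ be $1/f$ where $f\neq0$, and $0$ elsewhere. Let $R$ be the least subring of $L^X$ which contains all $e_y$ and is closed under $\dagger$. It is countable, and each of its elements depends on finitely many coordinates. In particular, equality in $R$ can be tested on the finitely supported points of $X$, as \ref{borel} requires.

Let $M$ be the ideal of $R$ generated by the $e_y-1$, and let $G=M\rtimes A$, where $a$ acts as $e_{\bar a}$. Then $G\in\K$ by \ref{member}. Since $f=f\cdot ff^\dagger$, we have $M^2=M$, and so $G'=M$.

If $T$ has a branch, then $x\mapsto x\circ\iota$ maps $X$ onto $X$. Composition with this map embeds $M$ into itself, compatibly with the shift. So $G$ is not co-Hopfian.

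Let $T$ be well-founded and $\varphi\in\End(G)$ be injective. It maps $M$ into $M$, and induces $\alpha\in\End(A)$ with
\[
\varphi(e_ym)=e_{\bar\alpha(y)}\varphi(m)\qquad(y\in V,\ m\in M).
\]
If $y\neq0$, then $e_y\neq1$, so $e_y$ moves the element $e_y-1$ of $M$. Hence $\bar\alpha$ is injective.
\begin{enumerate}[$(*_1)$]
\item $\alpha$ satisfies the hypotheses of \ref{lift}.
\end{enumerate}
[Why? Take $m_0\in\varphi(M)$ and $x_0\in X$ with $m_0(x_0)\neq0$. Let $m_0$ depend only on coordinates in $U_{F_0}$, with $F_0$ finite. We may assume that $x_0$ vanishes outside $U_{F_0}$. Put $y_u=\bar\alpha(\delta_u)$. For an edge $uv$ we have $(e_{\delta_u}-1)(e_{\delta_v}-1)=0$, hence $(e_{y_u}-1)(e_{y_v}-1)m_0=0$. Let $i,j\notin U_{F_0}$ be distinct and non-adjacent. The four points $x=x_0+\lambda\delta_i+\mu\delta_j$, with $\lambda,\mu\in\{0,1\}$, lie in $X$, and $m_0$ is non-zero at them. So $x(y_u)x(y_v)=0$ at each. The alternating sum of these four equations is $(\star_{-1})$. The composite of $\bar\alpha$ with $V\to V/V_{F_0}$ has finite-dimensional kernel, so it is injective on almost all $V_s$. For such $s$, apply \ref{mekler} to the restrictions of the $y_u$ to $U_{T\setminus F_0}$.]
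\begin{enumerate}[$(*_2)$]
\item $\bar\alpha^*(X)=X$.
\end{enumerate}
[Why? Let $\beta=\bar\alpha^{-1}$. For an edge $uv$ let $z=(e_{\beta(\delta_u)}-1)(e_{\beta(\delta_v)}-1)\in M$. Then $\varphi(z^2)=(e_{\delta_u}-1)(e_{\delta_v}-1)\varphi(z)=0$, so $z=0$. This says that $\beta^*(X)\subseteq X$. Let $F$ be as in \ref{lift}(1). The projection $X_F$ of $X$ to $\F^{U_F}$ is Zariski closed, and the linear automorphism $(\beta\restriction V_F)^*$ maps it into itself. By the descending chain condition on closed sets, it maps $X_F$ onto itself. Finally, $x\in X$ iff $x\restriction U_F\in X_F$ for all these $F$.]

So $\hat\alpha(f)=f\circ\bar\alpha^*$ defines an automorphism of $R$ which sends $e_y$ to $e_{\bar\alpha(y)}$ and $M$ onto $M$. Let $\psi=\hat\alpha^{-1}\circ(\varphi\restriction M)$.
\begin{enumerate}[$(*_3)$]
\item $\psi$ is $R$-linear.
\end{enumerate}
[Why? The $f\in R$ whose action commutes with $\psi$ form a subring containing all $e_y$. For such $f$, $\psi$ preserves both summands of $M=\ker f\oplus fM$. The action of $f^\dagger$ is zero on the first and inverse to $f$ on the second. So the subring is closed under $\dagger$.]

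Given $m\in M$, let $\eta=mm^\dagger\in M$ and $w=\psi(\eta)$. Then $\psi((1-ww^\dagger)\eta)=0$, so $\eta=ww^\dagger\eta$. Therefore $m=mww^\dagger=\psi(mw^\dagger\eta)$. So $\varphi(M)=M$. By $(*_1)$, $\alpha$ is onto, and hence so is $\varphi$.
\end{proof}

\section{The (co-)Hopfian problem for subdirect powers}\label{sec_powers}

When all solvable members of $\K$ are abelian, the linear algebra of Section~\ref{sec_meta} is not available. Instead we code $T$ in a subdirect power of one infinite group, using elements of that group as labels for the nodes.

\subsection{The construction}

\begin{hypothesis}\label{hypS}
$S=\langle a_1,\dots,a_k\rangle$ is an infinite group with trivial center.
\end{hypothesis}

\begin{definition}
For $w_1,\dots,w_k,w\in S^S$ define $h_{\bar w,w}\in S^S$ as follows. If $a_l\mapsto w_l(x)$ extends to an automorphism $\theta$ of $S$, then $h_{\bar w,w}(x)=\theta^{-1}(w(x))$. Otherwise $h_{\bar w,w}(x)=1$. Regard $S^S$ as a group under the pointwise product.
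\begin{enumerate}[(1)]
\item $P_0$ is the subgroup generated by the constants and the map $x\mapsto x$.
\item $P_1$ is the least subgroup containing $P_0$ and closed under $(\bar w,w)\mapsto h_{\bar w,w}$.
\end{enumerate}
\end{definition}

Note that $P_0$ is finitely generated and $P_1$ is countable.

\begin{cclaim}\label{thin}
There is an infinite $I\subseteq S$ such that, for every $h\in P_1$:
\begin{enumerate}[(1)]
\item $\{x\in I:h(x)=1\}$ is finite or cofinite in $I$;
\item $I\cap\{h(x):x\in I,\ h(x)\neq x\}$ is finite.
\end{enumerate}
\end{cclaim}

\begin{proof}
Let $P_1=\{h_l:l<\omega\}$, and let $\mathcal U$ be a non-principal ultrafilter on $S$. Choose distinct $x_n$ recursively so that:
\begin{enumerate}[(a)]
\item $x_n\neq h_l(x_j)$ for $l,j<n$;
\item for $l\leq n$ and $y\in\{1,x_0,\dots,x_{n-1}\}$, we have $h_l(x_n)=y$ iff $h_l^{-1}(y)\in\mathcal U$.
\end{enumerate}
At each step these are finitely many conditions, each holding on a set in $\mathcal U$. Let $I=\{x_n:n<\omega\}$. Item (1) follows from (b). For (2), let $h_l(x_j)=x_i$ with $i\neq j$. If $i>j$, then $i\leq l$ by (a). If $i<j$, then by (b) either $j<l$, or $x_i$ is the unique $y$ with $h_l^{-1}(y)\in\mathcal U$. This leaves finitely many $i$.
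\end{proof}

\begin{definition}\label{defG}
Fix an injection $\lambda:\omega^{<\omega}\to I$, and let $P\in\{P_0,P_1\}$.
\begin{enumerate}[(1)]
\item $T^+=T\cup\{t\cc n:t\in T,\ n<\omega\}$ and $E=T^+\times\{0,1\}$.
\item For $s\in T^+$, the \emph{cone} $E_s$ is $\{(u,i)\in E:s\subseteq u\}$. It has at least two points.
\item A \emph{frame} is a finite non-empty subtree $F$ of $T^+$.
\item For a frame $F$, $G(F)$ is the group of those $g\in S^E$ such that for every $t\in F\cap T$ there is $w\in P$ for which
\begin{equation}\tag{$\oplus$}
g\text{ is constant on }E_{t\cc n}\text{ with value }w(\lambda(t\cc n))
\end{equation}
holds whenever $t\cc n\notin F$.
\item $G=G[T,P]$ is the union of the $G(F)$.
\end{enumerate}
\end{definition}

Elements of $G(F)$ are constant on $E_s$ for every $s\notin F$. Hence $G(F)$ increases with $F$, and $G$ is a countable group. It contains the constant functions, which we identify with the elements of $S$. It also contains the finitely supported functions, so it has trivial center. If $P=P_0$, then each $G(F)$ is finitely generated, being a quotient of a finite product of copies of $S$ and $P_0$.

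\begin{cclaim}\label{basic}
\begin{enumerate}[(1)]
\item If $T$ is not well-founded, then $G\cong G\times S$, so $G$ is neither Hopfian nor co-Hopfian.
\item If $T$ is well-founded, then $g\in S^E$ lies in $G$ iff for every $t\in T$ there is $w\in P$ such that $(\oplus)$ holds for almost all $n$.
\end{enumerate}
\end{cclaim}

\begin{proof}
(1) Let $(t_n)$ be a branch and $e_n=(t_n,0)$. Let $\iota$ send $e_n$ to $e_{n+1}$ and fix the other points. Then $g\mapsto(g\circ\iota,g(e_0))$ is an isomorphism $S^E\to S^E\times S$. If one of $g$ and $g\circ\iota$ is in $G$, then it is eventually constant on $(e_n)$. So the two differ at finitely many points, and both are in $G$.

(2) Necessity is clear. Conversely, call $t\cc n$ exceptional if $(\oplus)$ fails for the $w$ chosen at $t$. The nodes all of whose non-empty initial segments are exceptional form a finitely branching subtree $F$ of $T^+$. So $F$ is a frame, and $g\in G(F)$.
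\end{proof}

\begin{notation}
Let $\varphi\in\End(G)$ be given. For $f\in E$, $\pi_f:G\to S$ is evaluation at $f$, and $\psi_f=\pi_f\circ\varphi$. We say that $f$ \emph{copies} $s\in T^+$ if there is $\theta\in\Aut(S)$ such that $\psi_f(g)=\theta(v)$ whenever $g\in G$ is constant on $E_s$ with value $v$.
\end{notation}

\begin{lemma}\label{rigid}
Let $T$ be well-founded and $\varphi\in\End(G)$.
\begin{enumerate}[(1)]
\item For all $t,t'\in T$ there is $m$ such that, if $i,j\geq m$ and some $f\in E_{t\cc j}$ copies $t'\cc i$, then $t'\cc i=t\cc j$.
\item Let $\iota:E\to E$ be injective. Suppose that $\psi_e\in\Aut(S)\circ\pi_{\iota(e)}$ for almost all $e$, or that $\psi_{\iota(e)}\in\Aut(S)\circ\pi_e$ for almost all $e$. Then $\iota$ is onto, and for each $t\in T$ we have $\iota(E_{t\cc j})\subseteq E_{t\cc j}$ for almost all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $c\in G$ have value $\lambda(t'\cc i)$ on $E_{t'\cc i}$ for each $i$, and value $1$ elsewhere. Choose $w_1,\dots,w_k,w\in P$ which describe $\varphi(a_1),\dots,\varphi(a_k),\varphi(c)$ at $t$, as in \ref{basic}(2). Let $j$ be large, let $x=\lambda(t\cc j)$, and let $f\in E_{t\cc j}$ copy $t'\cc i$ via $\theta$. Then $\theta(a_l)=w_l(x)$ and $\theta(\lambda(t'\cc i))=w(x)$. Hence $\lambda(t'\cc i)=h_{\bar w,w}(x)$. For large $i$, \ref{thin}(2) forces $\lambda(t'\cc i)=x$, and $\lambda$ is injective.

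(2) Suppose that for infinitely many $j$ there is $e_j\in E_{t\cc j}$ with $\iota(e_j)\notin E_{t\cc j}$. The points $\iota(e_j)$ are distinct. By \ref{konig}(1) for $T^+$, there is $t'\in T$ such that they meet infinitely many cones $E_{t'\cc i}$. So $\iota(e_j)\in E_{t'\cc i}$ for pairs with $i$ and $j$ both arbitrarily large. For these, $e_j$ copies $t'\cc i$ under the first assumption, and $\iota(e_j)$ copies $t\cc j$ under the second. Either way (1) gives $t'\cc i=t\cc j$, a contradiction.

An infinite forward orbit of $\iota$ would meet infinitely many cones $E_{t\cc j}$ for one $t$. But then it enters an $\iota$-invariant one and stays there, which is absurd. So every point is periodic, and $\iota$ is onto.
\end{proof}

\subsection{Hopfian groups}

\begin{theorem}\label{powerH}
If $S$ is Hopfian and directly indecomposable and $T$ is well-founded, then $G=G[T,P_0]$ is Hopfian.
\end{theorem}

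\begin{proof}
Let $\varphi\in\End(G)$ be onto, so that each $\psi_f$ is onto. Fix a frame $F_*$ such that $\varphi(G(F_*))$ contains the constants.

Let $\mathcal B$ be the Boolean algebra generated by the cones and the finite subsets of $E$. For $Y\in\mathcal B$ we have $G=G_Y\times G_{E\setminus Y}$, where $G_Y$ consists of the elements supported in $Y$. The images of the two factors under $\psi_f$ commute and generate $S$. As $S$ is centerless and indecomposable, exactly one of them is trivial. Thus
\[
\mathcal U_f=\{Y\in\mathcal B:\psi_f(G_{E\setminus Y})=1\}
\]
is an ultrafilter of $\mathcal B$. If it contains a singleton $\{e\}$, let $\tau(f)=e$. Otherwise let $\tau(f)$ be the longest $t$ with $E_t\in\mathcal U_f$. In that case $t\in T$, and $\bigcup_{n\geq m}E_{t\cc n}\in\mathcal U_f$ for all $m$.

Say that two functions \emph{agree at} $t\in T$ if they agree on almost all $E_{t\cc n}$. In both cases, $\psi_f(g)=\psi_f(g')$ whenever $g$ and $g'$ agree at $\tau(f)$. Say that $\tau(f)$ is \emph{above} $s$ if it is a point of $E_s$ or a node extending $s$.
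\begin{enumerate}[$(*_1)$]
\item If $s\notin F_*$ and $\tau(f)$ is above $s$, then $f$ copies $s$.
\end{enumerate}
[Why? Let $\theta$ be the restriction of $\psi_f$ to the constants. As $E_s\in\mathcal U_f$, we have $\psi_f(g)=\theta(v)$ if $g$ has constant value $v$ on $E_s$. This applies to all $g\in G(F_*)$, so $\theta$ is onto. As $S$ is Hopfian, $\theta\in\Aut(S)$.]
\begin{enumerate}[$(*_2)$]
\item If $t\in T$ and $Y\subseteq E\cup T$ is finite, then $\tau(E_{t\cc j})\not\subseteq Y$ for almost all $j$.
\end{enumerate}
[Why? Let $F$ be a frame containing all nodes involved in $Y$. For each $g\in G$ there is an element of $G(F)$ which agrees with $g$ at every member of $Y$. As $G(F)$ is finitely generated, for almost all $j$ every element of $\varphi(G(F))$ is constant on $E_{t\cc j}$. If $\tau(E_{t\cc j})\subseteq Y$ for such a $j$, then every element of $\varphi(G)=G$ is constant on this cone. But the cone has at least two points.]
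\begin{enumerate}[$(*_3)$]
\item If $t\in T$, then for almost all $j$ some $f\in E_{t\cc j}$ copies $t\cc j$.
\end{enumerate}
[Why? Otherwise, by $(*_2)$, we can choose $f_j\in E_{t\cc j}$ for infinitely many failing $j$, with the $\tau(f_j)$ distinct. By \ref{konig}(1) there is $t'\in T$ such that $\tau(f_j)$ is above $t'\cc i$ for pairs with $i$ and $j$ both arbitrarily large. By $(*_1)$, $f_j$ copies $t'\cc i$, and by \ref{rigid}(1) this node is $t\cc j$, a contradiction.]
\begin{enumerate}[$(*_4)$]
\item If $\varphi(g)$ has finite support, then so has $g$.
\end{enumerate}
[Why? Let $t\in T$. For almost all $j$, $g$ is constant on $E_{t\cc j}$ and $\varphi(g)$ is trivial there. By $(*_3)$, $g$ is trivial on almost all these cones. Now use \ref{konig}(1).]

Since $\varphi$ is onto, $(*_4)$ shows that no $\psi_f$ kills all finitely supported functions. So $\tau(f)\in E$, and $\psi_f=\theta_f\circ\pi_{\tau(f)}$, where $\theta_f$ is onto and hence an automorphism. The $\psi_f$ have distinct kernels because $\varphi$ is onto, so $\tau$ is injective. By \ref{rigid}(2) it is onto. Therefore $\varphi$ is injective.
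\end{proof}

A quasivariety need not be closed under quotients, and we will only find a suitable $S$ as a central quotient of a member of $\K$. The next lemma brings us back into $\K$. In its proof $H^r$ is the subgroup generated by the $r$-th powers.

\begin{lemma}\label{cover}
Let $\K$ have finite exponent, and let $G$ be a countably infinite centerless group which has a central extension in $\K$. Then there is $H\in\K_\omega$, obtained from $G$ in a Borel way, which is Hopfian iff $G$ is.
\end{lemma}

\begin{proof}
Let $n$ be the least exponent of $\K$, and $r$ the product of the primes dividing $n$. Let $\hat G$ be presented in $\K$ by generators $x_g$ $(g\in G)$ and by the relations which make every $x_gx_hx_{gh}^{-1}$ central. Lifting the elements of $G$ to the given central extension shows that $x_g\mapsto g$ defines an epimorphism $\hat G\to G$. Its kernel is generated by the $x_gx_hx_{gh}^{-1}$. As $G$ is centerless, this kernel is $Z(\hat G)$. Also, $\hat G/\hat G'$ is the free $\Z/n$-module on the $x_g$, since that module is in $\K$.

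For each prime $p\mid n$, choose central elements of $p$-power order whose images form a basis of the image of $Z(\hat G)$ in $\hat G/\hat G'\hat G^p$. If $p^d$ is the $p$-part of $n$, their orders divide $p^d$, and their images are part of a basis of the $p$-component of $\hat G/\hat G'$, which is free over $\Z/p^d$. So the central subgroup $C$ generated by all chosen elements maps isomorphically onto a summand of $\hat G/\hat G'$. Hence $\hat G=H\times C$ for some $H\in\K$. We have $H/Z(H)=G$, and the choice of $C$ gives $Z(H)\subseteq H'H^p$ for every $p\mid n$. Thus
\[
Z(H)\subseteq H'H^r.
\]
By \ref{qv}, equality of words in $\hat G$ is Borel in $G$. If the generators of $C$ are chosen greedily along an enumeration of the words, then $H\cong\hat G/C$ is Borel in $G$.

Every $\beta\in\End(G)$ lifts to an endomorphism of $H$: send $x_g$ to a preimage of $\beta(g)$ in $H$, and restrict the resulting homomorphism $\hat G\to H$.

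Suppose that $\beta$ is onto but not injective, and let $\varphi$ lift it. Then $\varphi(H)Z(H)=H$. So $\varphi(H)\supseteq H'$, and the abelian group $H/\varphi(H)$ is $r$-divisible, hence trivial. Thus $\varphi$ is onto. It is not an automorphism, because $\beta$ is not.

Conversely, let $G$ be Hopfian and $\varphi\in\End(H)$ be onto. Then $\varphi$ induces an automorphism $\beta$ of $G$. Let $\varphi'$ lift $\beta^{-1}$. Then $\varphi'\varphi(x)=x\,\delta(x)$ for a homomorphism $\delta:H\to Z(H)$. By the displayed inclusion, $\delta^2(H)\subseteq\delta(H)^r$, so some iterate of $\delta$ is trivial. If $\varphi(x)=1$, then $\delta(x)=x^{-1}$, and iterating gives $x=1$.
\end{proof}

\begin{lemma}\label{findS}
Let $\K$ be non-abelian of finite exponent, and suppose that its solvable members are abelian. Then there is $K\in\K$ such that $S=K/Z(K)$ is infinite, finitely generated, centerless, Hopfian and directly indecomposable.
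\end{lemma}

\begin{proof}
For $K\in\K$ the group $K/Z(K)$ is centerless. Indeed, if $z$ is central modulo $Z(K)$, then each $\langle z,g\rangle$ is nilpotent, hence abelian.

Let $\Phi$ be the free group on $a,b$. The normal subgroups $N$ such that $\Phi/N$ is a non-abelian member of $\K$ form a non-empty closed subset of $2^\Phi$. The preimage in $\Phi$ of $Z(\Phi/N)$ is $N^*=\{w:[w,a],[w,b]\in N\}$, which depends continuously on $N$. So the set of all $N^*$ is compact, hence closed under unions of chains. Take a maximal $N^*$, and let $K=\Phi/N$ and $S=\Phi/N^*$.
\begin{enumerate}[$(*)$]
\item If $K_1\in\K$ is non-abelian, then every epimorphism $S\to K_1/Z(K_1)$ is injective.
\end{enumerate}
[Why? Lift the images of $a,b$ to $K_1$. They generate a subgroup $K_2=\Phi/N_2$ with $K_2Z(K_1)=K_1$. So $K_2$ is non-abelian and $Z(K_2)=K_2\cap Z(K_1)$. Hence the kernel of $\Phi\to K_1/Z(K_1)$ is $N_2^*$. It contains $N^*$, so it equals $N^*$.]

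With $K_1=K$ we see that $S$ is Hopfian. If $S=S_1\times S_2$ with $S_1\neq1$, let $K_1$ be the preimage of $S_1$ in $K$. As $S_1$ is centerless, $K_1/Z(K_1)=S_1$, so $(*)$ gives $S_2=1$. Finally, if $S$ were finite, then $Z(K)$ would be finitely generated and periodic. So $K$ would be finite, contrary to \ref{mm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainH}]
By \ref{tame}(1), \ref{abH} and \ref{metaH}, only the quasivarieties of \ref{findS} remain. Take $K$ and $S$ from there. By \ref{basic}(1) and \ref{powerH}, $G[T,P_0]$ is Hopfian iff $T$ is well-founded. This group is centerless, and its preimage in $K^E$ is a central extension lying in $\K$. Now apply \ref{cover}.
\end{proof}

\subsection{Co-Hopfian groups}

\begin{theorem}\label{powerC}
Let $S$ be as in \ref{hypS} and co-Hopfian. Assume one of the following:
\begin{enumerate}[(a)]
\item $S$ is simple;
\item the non-trivial normal subgroups of $S$ are non-abelian, and the non-abelian subgroups of $S$ have trivial centralizer.
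\end{enumerate}
If $T$ is well-founded, then $G=G[T,P_1]$ is co-Hopfian.
\end{theorem}

\begin{proof}
Let $\varphi\in\End(G)$ be injective. Let $\theta_f\in\End(S)$ be the restriction of $\psi_f$ to the constants, let $S_e$ be the group of functions supported at $e$, and let
\[
D_e=\{f\in E:\psi_f(S_e)\text{ is non-abelian}\}.
\]
\begin{enumerate}[$(*_1)$]
\item If $f\in D_e$, then $\psi_f=\theta_f\circ\pi_e$. The $D_e$ are pairwise disjoint and non-empty, and $\bigcap_{f\in D_e}\ker\theta_f=1$.
\end{enumerate}
[Why? For $f\in D_e$, the group $\psi_f(S_e)$ has trivial centralizer. Under (b) this is assumed. Under (a), $\psi_f\restriction S_e$ is injective, hence onto $S$. So $\psi_f$ kills $\ker\pi_e$, which gives the formula and the disjointness. If $v\in S'$ lies in the displayed intersection, then the element of $S_e$ with value $v$ is killed by every $\psi_f$, so $v=1$. The intersection is thus an abelian normal subgroup of $S$, and so it is trivial. In particular $D_e\neq\emptyset$.]
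\begin{enumerate}[$(*_2)$]
\item For almost all $e$ there is $f\in D_e$ with $\theta_f\in\Aut(S)$.
\end{enumerate}
[Why? As $S$ is co-Hopfian, we only need $\theta_f$ to be injective. Under (a) this is automatic. Under (b), any two non-trivial normal subgroups of $S$ meet non-trivially, since otherwise they commute. So if $e$ fails, then $\{\theta_f:f\in D_e\}$ is infinite by $(*_1)$. Fix a frame $F$ with $\varphi(a_1),\dots,\varphi(a_k)\in G(F)$. The map $f\mapsto\theta_f$ is constant on $E_s$ for $s\notin F$. Hence $D_e$ meets infinitely many cones $E_{t\cc j}$, for some $t\in F\cap T$. Now $D_e$ is the union of the supports of finitely many elements of $G$, namely the images of the commutators of the generators of $S_e$. By \ref{thin}(1), $D_e$ contains almost all $E_{t\cc j}$. By disjointness, each $t\in F\cap T$ accounts for at most one failing $e$.]

Choose $\iota(e)\in D_e$, with $\theta_{\iota(e)}\in\Aut(S)$ whenever possible. Then $\iota$ is injective, and by \ref{rigid}(2) it is onto. So $D_e=\{\iota(e)\}$ for all $e$. By $(*_1)$, every $\theta_{\iota(e)}$ is injective, hence an automorphism.

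Given $g\in G$, define $g'\in S^E$ by $g'(e)=\theta_{\iota(e)}^{-1}(g(\iota(e)))$. Let $t\in T$, and let $w_1,\dots,w_k,w\in P_1$ describe $\varphi(a_1),\dots,\varphi(a_k),g$ at $t$. For almost all $j$ the cone $E_{t\cc j}$ is $\iota$-invariant, and so $g'$ is constant on it with value $h_{\bar w,w}(\lambda(t\cc j))$. As $h_{\bar w,w}\in P_1$, \ref{basic}(2) gives $g'\in G$. By $(*_1)$, $\varphi(g')=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainC}]
Clause (a) is \ref{metaC} and clause (d) is \ref{abC}. If $S\in\K$, then $G[T,P_1]\in\K$, so clause (c) follows from \ref{basic}(1) and \ref{powerC}(a).

For clause (b), let $S$ be the fundamental group of the closed orientable surface of genus $2$. It is residually free \cite{baumslag}, so $S\in\K$. It is co-Hopfian, since its proper subgroups are free or are surface groups of higher genus. The centralizers of its non-trivial elements are cyclic, and it has no non-trivial cyclic normal subgroup. So \ref{basic}(1) and \ref{powerC}(b) apply.
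\end{proof}

\begin{proof}[Proof of Corollaries \ref{corlinear} and \ref{corvar}]
For abelian $\K$, \ref{corlinear} follows from \ref{tame}(2) and \ref{mainC}(d). Otherwise $\K$ contains a non-abelian $2$-generated group $H$ which is linear or solvable. By the Tits alternative \cite{tits}, either \ref{mainC}(b) applies, or $H$ has a solvable normal subgroup $N$ of finite index. If $H/N$ is abelian, then $H$ is solvable. If not, \ref{mm} applied to $H/N$ yields a non-abelian solvable subgroup of $H$. So \ref{mainC}(a) applies.

A variety of infinite exponent contains every abelian group. So \ref{corvar} follows from Theorems \ref{mainH} and \ref{mainC}, together with \ref{mm}.
\end{proof}

\end{document}
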